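\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ld}{\backslash}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}

\begin{document}

\title{On the Equational Theory of\\ Generalized BL-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Generalized BL-algebras, or GBL-algebras, are the residuated lattices satisfying the divisibility laws. They include Heyting algebras, MV-algebras, BL-algebras and lattice-ordered groups. Their quasi-equational theory is undecidable and they lack the finite model property. We settle the decision problem for their equational theory by proving that it is decidable and, in fact, $\PSPACE$-complete. The same holds for integral and for bounded GBL-algebras, and the lower bound also covers the commutative case. For pseudo BL-algebras, we show that the equational theory is $\coNP$-complete. The main tool is a local representation theorem that assumes neither commutativity nor normality of filters. It is obtained by reading the left adjoints of the implications as a dynamics on the prime filters.
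\end{abstract}

\section{Introduction}

\subsubsection*{Divisible Implications}

Every Heyting algebra satisfies $a\wedge(a\to b)=a\wedge b$. The same law, with the first meet replaced by a monoid operation, holds in MV-algebras, in H\'ajek's BL-algebras \cite{Hajek} and in the negative cones of lattice-ordered groups ($\ell$-groups). It is called \emph{divisibility}, as it makes every element below $a$ a multiple of $a$. \emph{Generalized BL-algebras} \cite{JT} are the residuated lattices that are divisible on both sides. Their product need not commute, so they have two implications. They place intuitionistic logic, the logics of continuous t-norms and the theory of $\ell$-groups in a single variety. The bounded prelinear ones are the \emph{pseudo BL-algebras} of non-commutative fuzzy logic \cite{DGI}.

\subsubsection*{The Decision Problem}

The decidability of the equational theory of GBL-algebras is one of the basic questions about this variety, see the surveys \cite{JT,GJ}. To the best of our knowledge, it has remained open. Two obstacles are known. First, the quasi-equational theory is undecidable, as the word problem for $\ell$-groups is unsolvable \cite{GG}. Second, every finite GBL-algebra is commutative \cite{JM1}, so finite countermodels do not suffice.

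Positive answers are known for several subvarieties. Holland and McCleary \cite{HM} decided the equations of $\ell$-groups, and Galatos and Tsinakis \cite{GT} those of generalized MV-algebras. Jipsen and Montagna \cite{JM2} settled the commutative case. For commutative bounded GBL-algebras, Bova and Montagna \cite{BM} gave a $\PSPACE$ upper bound for quasi-equations, and hence for equations, with a matching lower bound for quasi-equations only.

The results in the commutative case rest on the decomposition of subdirectly irreducible hoops due to Blok and Ferreirim \cite{BF}. Jipsen and Montagna extended this decomposition to the integral GBL-algebras in which every filter is normal, and represented these algebras by poset products \cite{JM2,JM3}. Without normality, one cannot take the quotient by a filter and new algebras appear, such as the example in \cite{JM1} and its generalizations, the \emph{kites} of Dvure\v{c}enskij and Kowalski \cite{DK}. A decision procedure for the whole variety has to account for all such phenomena.

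\subsubsection*{Adjoints as Dynamics}

Our approach comes from the work of Akbar Tabatabai, Alizadeh and Memarzadeh \cite{AAM} on another generalization of Heyting algebras. They study an implication through an operation $\nabla$ that occurs in its left adjoint. If the lattice is distributive and $\nabla$ preserves finite meets, then $\nabla$ becomes an order-preserving map on the prime filters, which they regard as a dynamics. They also show that the identity $a\wedge\nabla(a\to b)=a\wedge b$ expresses the surjectivity of $\nabla$ and makes this dynamics an order embedding.

Divisibility is an identity of the same kind. In an integral GBL-algebra, it says that the left adjoint $x\mapsto ax$ of the implication $x\mapsto a\ld x$ maps the algebra onto the downset of $a$. This adjoint also preserves binary meets. We therefore let each element move the prime filters, and we use divisibility on the two sides to show that it moves them by a partial order isomorphism. GBL-algebras are not the algebras of \cite{AAM}, so we borrow the method and none of the theorems. For the negative cone of an $\ell$-group, the resulting action is essentially that of Holland \cite{Holland}.

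\subsubsection*{Our Contribution}

We prove that the equational theories of GBL-algebras, integral GBL-algebras and bounded GBL-algebras are $\PSPACE$-complete (Theorem \ref{Main}). The lower bound holds for every class of GBL-algebras that contains the finite Heyting algebras, so it also closes the gap in \cite{BM}. For pseudo BL-algebras, we prove $\coNP$-completeness (Theorem \ref{PseudoBL}).

Section \ref{Prel} fixes the terminology. In Section \ref{Algebras}, we present two known families of algebras of maps on chains, called basic algebras here, and study the part of an algebra that is cancellative at a prime filter. In Section \ref{Lines}, we unfold the orbit of a prime filter into a chain and compute the action of the algebra on it. Section \ref{Local} contains the local representation theorem, which shows that this action always takes place in a basic algebra. In Section \ref{Complexity}, we deduce that the integral GBL-algebras are generated as a variety by finite gluings of basic algebras, and we establish the complexity bounds.

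\section{Preliminaries}\label{Prel}

A \emph{residuated lattice} is an algebra $\mathcal{A}=(A,\wedge,\vee,\cdot,\ld,/,1)$ consisting of a lattice and a monoid such that
\[
ab\le c \quad\text{iff}\quad b\le a\ld c \quad\text{iff}\quad a\le c/b.
\]
The product binds more strongly than the other operations. It distributes over joins, and we have
\[
ab\ld c=b\ld(a\ld c),\qquad (a\vee b)\ld c=(a\ld c)\wedge(b\ld c),\qquad a(a\ld ab)=ab.
\]
A \emph{GBL-algebra} is a residuated lattice in which $b\le a$ implies $a(a\ld b)=b=(b/a)a$. It is \emph{integral} if $1$ is its greatest element. In that case,
\[
ab\le a\wedge b,\qquad b\le a\ld b=a\ld(a\wedge b),\qquad a(a\ld b)=a\wedge b=(b/a)a.
\]
A \emph{bounded} GBL-algebra is an integral one with a least element, named by a constant $0$. It is a \emph{pseudo BL-algebra} if it is also \emph{prelinear}, i.e., it satisfies $(a\ld b)\vee(b\ld a)=1=(b/a)\vee(a/b)$. A Heyting algebra is a bounded GBL-algebra with $ab=a\wedge b$, and an $\ell$-group is a GBL-algebra with $a\ld b=a^{-1}b$ and $b/a=ba^{-1}$.

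\begin{theorem}\label{Decomposition}\cite{GT}
Every GBL-algebra is isomorphic to the direct product of an $\ell$-group and an integral GBL-algebra.
\end{theorem}

For a chain $\Omega$, we denote by $\Aut(\Omega)$ the $\ell$-group of its order automorphisms, with the pointwise order and the product $(fg)\omega=f(g\omega)$.

\begin{theorem}\label{HollandThm}\cite{Holland}
Every $\ell$-group embeds into $\Aut(\Omega)$, for some chain $\Omega$.
\end{theorem}

We also compose and compare \emph{partial} maps on a chain. For that purpose, an undefined value is read as a new point $-\infty$, which lies below the chain and is fixed by every map.

The \emph{mirror image} of a GBL-algebra is obtained by reversing the product and exchanging the implications. It is again a GBL-algebra. Hence, every statement below has a mirror version, and we mark the mirror version of a notion by a prime.

A \emph{filter} of an integral GBL-algebra is an upward closed submonoid. It is closed under all five binary operations. We do not require closure under conjugation, so a filter need not determine a congruence. A filter $P$ is \emph{prime} if $P\ne A$ and $a\vee b\in P$ implies $a\in P$ or $b\in P$. For the filters of the lattice reduct, we always say \emph{lattice filter}. A \emph{value} of $t\in A$ is a filter that is maximal among the filters omitting $t$. By Zorn's lemma, every filter omitting $t$ extends to a value of $t$. The following fact is standard.

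\begin{lemma}\label{Values}
Every value is prime.
\end{lemma}
\begin{proof}
Let $P$ be a value of $t$ and $a,b\notin P$. By maximality, there are $p\in P$ and $n\ge1$ with $(pa)^n\le t$ and $(pb)^n\le t$. Every word of length $2n$ in the letters $pa$ and $pb$ contains one of them at least $n$ times. Hence, $(p(a\vee b))^{2n}\le t$, which gives $a\vee b\notin P$.
\end{proof}

\section{Integral GBL-Algebras}\label{Algebras}

In this section, we first describe the algebras from which our countermodels are built. Then, we begin the analysis of an arbitrary integral GBL-algebra at a prime filter.

\subsection{Basic Algebras and Gluing}

The first family below consists of pseudo MV-algebras in their standard form \cite{Dvu}. The second consists of special cases of the kites of \cite{DK}, written as algebras of partial maps. In both families, we write the product as $\odot$ to distinguish it from composition.

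\begin{example}\emph{(Interval Algebras)}
Let $\Omega$ be a chain and let $r\in\Aut(\Omega)$ satisfy $r\le1$. The \emph{interval algebra} of $r$ is the lattice $\{f\in\Aut(\Omega)\mid r\le f\le1\}$ with $0=r$ and
\[
f\odot g=fg\vee r,\qquad f\ld g=f^{-1}g\wedge1,\qquad g/f=gf^{-1}\wedge1.
\]
For $\Omega=\mathbb{Z}$ and $r(n)=n-1$, it is the two-element Boolean algebra.
\end{example}

\begin{example}\emph{(Kites)}
Let $B$ be a chain and $E$ be an interval of $\mathbb{Z}$ with at least two elements. Order $\Omega=E\times B$ lexicographically and call the sets $\{i\}\times B$ its \emph{blocks}. Let $r:D\to D'$ be the partial map $(i,x)\mapsto(i-1,x)$. Thus, $D$ omits the least block and $D'$ omits the greatest block, when these exist. The \emph{kite} on $\Omega$ has two kinds of elements:
\begin{itemize}
\item the \emph{upper} elements are the automorphisms $f\le1$ of $\Omega$ that preserve every block,
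\item the \emph{lower} elements are the order isomorphisms $f:D\to D'$ with $f\ge r$ that map every block of $D$ onto the preceding block.
\end{itemize}
The lattice operations are pointwise, $0=r$ and $f\odot g=fg\vee r$. For $g\le f$, we set $f\ld g=f^{-1}g$ and $g/f=gf^{-1}$. If $f$ is lower, these two maps are automorphisms of $D$ and $D'$, respectively, and we extend them to $\Omega$ by the identity. For an arbitrary $g$, we first replace $g$ by $f\wedge g$.
\end{example}

\begin{definition}
A \emph{basic algebra} is an interval algebra or a kite.
\end{definition}

Reversing the chain and inverting all the maps identifies the mirror image of a basic algebra with a basic algebra. This does not change the fixed points of any element.

\begin{lemma}\label{BasicAlgebras}
Every basic algebra is a pseudo BL-algebra.
\end{lemma}
\begin{proof}
Closure under the operations is immediate. As $fr\le r$ and $rf\le r$ for every element $f$, both bracketings of $f\odot g\odot k$ equal $fgk\vee r$. For the adjunction, $f\odot k\le g$ is equivalent to $fk\le f\wedge g$, so we may assume $g\le f$. In an interval algebra, or if $f$ is upper, $fk\le g$ is equivalent to $k\le f^{-1}g$. If $f$ is lower, then $fk\le g$ and $k\le f\ld g$ both hold for every lower $k$, and for an upper $k$ both say that $k\le f^{-1}g$ on $D$. In all cases, $f\odot(f\ld g)=g$. Finally, for arbitrary $f$ and $g$, the element $f\ld g$ fixes every point $\omega$ with $f\omega\le g\omega$, which gives prelinearity. The laws for $/$ are the mirror images of these.
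\end{proof}

The next construction is a form of Artin gluing and a relative of the poset products of \cite{JM3}. It is essential for us that the filter is arbitrary.

\begin{definition}
Let $N$ be a filter of an integral GBL-algebra $\mathcal{B}$ and let $\mathcal{K}$ be a basic algebra. The \emph{gluing} $\mathcal{B}\ltimes_N\mathcal{K}$ has the universe
\[
\{(b,k)\in B\times K\mid b\in N\text{ or }k=0\}.
\]
Each operation is computed coordinatewise, and then the second coordinate is replaced by $0$ if the first one is not in $N$.
\end{definition}

\begin{lemma}\label{Gluing}
$\mathcal{B}\ltimes_N\mathcal{K}$ is an integral GBL-algebra, which is bounded if $\mathcal{B}$ is. If $\mathcal{B}$ is a pseudo BL-algebra and $N$ is prime or equal to $B$, then it is a pseudo BL-algebra.
\end{lemma}
\begin{proof}
The universe is closed under the coordinatewise meet, join and product. The replacement step sends a pair to the greatest element of the universe below it, so the adjunctions hold. Let $(c,l)\le(b,k)$. If $b\ld c\in N$, divisibility holds coordinatewise. Otherwise, $c\notin N$, so $l=0$ and $(b,k)(b\ld c,0)=(c,l)$.

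For prelinearity, take any $(b,k)$ and $(c,l)$. By the assumption on $N$, we may suppose $b\ld c\in N$. If also $c\ld b\in N$, the law holds coordinatewise. Otherwise, $b\notin N$, so $k=0$ and the second coordinate of $(b,k)\ld(c,l)$ is already $1$. The arguments for $/$ are the mirror images.
\end{proof}

\subsection{Supports}

From now until the end of Section \ref{Local}, $\mathcal{A}$ is an integral GBL-algebra. We start with some arithmetic. Computations of this type go back to Bosbach \cite{Bosbach}, and we include them to keep the paper self-contained.

\begin{lemma}\label{Arithmetic}
For any $a,b,c\in A$:
\begin{description}
\item[$(i)$] $a\wedge(b\vee c)=(a\wedge b)\vee(a\wedge c)$,
\item[$(ii)$] $a(b\wedge c)=ab\wedge ac$,
\item[$(iii)$] $a((a\ld b)\vee(b\ld a))=a$.
\end{description}
\end{lemma}
\begin{proof}
For $(i)$, we have $a\wedge(b\vee c)=(b\vee c)((b\vee c)\ld a)\le b(b\ld a)\vee c(c\ld a)$, and the converse inequality is trivial. For $(ii)$, put $e=a\ld ac$, so that $c\le e$ and $ae=ac$. The non-trivial inequality is
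\[
ab\wedge ac=ab(b\ld e)=a(b\wedge e)=ae(e\ld b)=ac(e\ld b)\le a(b\wedge c).
\]
For $(iii)$, put $u=a\ld b$, $v=b\ld a$, $w=u\vee v$ and $z=v/w$, so that $zw=v$. For $s=a\vee bz$, we have $s\ld b=u$. Hence,
\[
bz\le s\wedge b=su=au\vee bzu\le a\vee bv=a.
\]
Thus, $z\le v$ and $v=zw\le vw\le v$. As $a\le v$, we have $a=(a/v)v$ and hence $aw=a$.
\end{proof}

For $X,Y\subseteq A$, we write $XY$ for the \emph{upset generated by} the products $xy$ with $x\in X$ and $y\in Y$. This operation is associative. For a filter $P$, we abbreviate $\{a\}P$ by $aP$ and define
\[
a\le_P b\quad\text{iff}\quad b\in aP\quad\text{iff}\quad a\ld b\in P.
\]
This is a preorder that extends $\le$ and is preserved by multiplication on the left. We denote the associated equivalence by $\equiv_P$. Each $aP$ is a lattice filter, and $a\le_Pb$ implies $a\wedge b\equiv_Pa$ and $a\vee b\equiv_Pb$.

\begin{definition}
For a filter $P$ and $a\in A$, let $R_P(a)=\{u\in A\mid a\le_P au\}$. The \emph{support} of $P$ is the set $S(P)=\{a\in A\mid R_P(a)=P\}$. The mirror notions are $R'_P(a)=\{u\mid ua\in Pa\}$ and $S'(P)=\{a\mid R'_P(a)=P\}$.
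\end{definition}

The support is a one-sided version of the support of a subdirectly irreducible hoop in \cite{BF}, except that it never contains a least element when $P\neq A$.

\begin{lemma}\label{Stabilizers}
Let $P$ be a filter. Then:
\begin{description}
\item[$(i)$] If $b\le_Pa$, then $R_P(a)\subseteq R_P(b)$.
\item[$(ii)$] $R_P(a)$ is a filter and $P\subseteq R_P(a)\subseteq aP$.
\item[$(iii)$] $S(P)$ contains $P$ and is upward closed under $\le_P$.
\item[$(iv)$] (Cancellation) If $ab\in S(P)$ and $ab\le_Pac$, then $b\le_Pc$.
\end{description}
\end{lemma}
\begin{proof}
For $(i)$, take $p\in P$ with $bp\le a$ and write $bp=ca$. If $a\le_Pau$, then $b\le_Pbp=ca\le_Pcau\le bu$. For $(ii)$, only the closure under products needs an argument. If $u,v\in R_P(a)$, then $v\in R_P(au)$ by $(i)$, and hence $a\le_Pau\le_Pauv$. Part $(iii)$ follows from $(i)$, $(ii)$ and $R_P(1)=P$. For $(iv)$, Lemma \ref{Arithmetic} gives $ab\le_Pab\wedge ac=ab(b\ld c)$. Hence, $b\ld c\in R_P(ab)=P$.
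\end{proof}

\begin{lemma}\label{Support}
Let $P$ be a prime filter. Then:
\begin{description}
\item[$(i)$] If $a\in S(P)$, then $a$ is $\le_P$-comparable with every element of $A$, and $aP$ is a prime lattice filter.
\item[$(ii)$] If $a\ld b\in S(P)$ and $y\not\le_Pa\ld b$, then $ay\in S(P)$.
\item[$(iii)$] If $a\notin S(P)$, then $R_P(a)$ contains the filter generated by $S(P)$.
\end{description}
\end{lemma}
\begin{proof}
For $(i)$, Lemma \ref{Arithmetic} gives $(a\ld b)\vee(b\ld a)\in R_P(a)=P$, so $a$ and $b$ are comparable. If $a\le_Pb\vee c$, then $a\le_Pa\wedge(b\vee c)=a((a\ld b)\vee(a\ld c))$. Thus, $(a\ld b)\vee(a\ld c)\in P$, so $a\le_Pb$ or $a\le_Pc$.

For $(ii)$, put $z=a\ld b$. By $(i)$, $z\le_Py$. Suppose that there is $k\in R_P(ay)-P$, and put $w=k\vee(y\ld z)$. As $P$ is prime, $w\notin P$. Let $x=y\wedge(z/w)$. Since $z\le w$, the mirror of Lemma \ref{Arithmetic}$(ii)$ gives $xw=yw\wedge z$. Therefore, $y\wedge z\le xw\le z$, so $xw\equiv_Pz$ and $x\in S(P)$. On the other hand, $w\in R_P(ay)\subseteq R_P(ax)$. Hence, there is $p\in P$ with $axp\le axw\le az\le b$. By the adjunction, $xp\le z$. Thus, $x\le_Pz\equiv_Pxw$, which yields the contradiction $w\in R_P(x)=P$.

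For $(iii)$, let $x\in S(P)$. Then $a\ld ax\in S(P)$, as it is above $x$. By $(ii)$ with $y=1$, we get $a\ld ax\in P$, i.e., $x\in R_P(a)$. Finally, $R_P(a)$ is a filter.
\end{proof}

\section{The Dynamics of Prime Filters}\label{Lines}

In this section, we show that each element of $S(P)$ moves the prime filter $P$ to a prime filter, and that these moves can be arranged along a chain. We then determine how far one element can move a point of the chain. This allows us to express all the operations of $\mathcal{A}$ in terms of the moves.

\subsection{Arrows and Lines}

\begin{definition}
For prime filters $P$ and $Q$, we write $a:P\to Q$ if $a\in S(P)\cap S'(Q)$ and $aP=Qa$. In this case, the set $aP$ is an \emph{arrow} from $P$ to its \emph{target} $Q$, and $a$ is a \emph{generator} of the arrow. The arrow is \emph{trivial} if it equals $P$.
\end{definition}

\begin{lemma}\label{Arrows}
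Let $P$ be a prime filter. Then:
\begin{description}
\item[$(i)$] For $a\in S(P)$, there is exactly one $Q$ with $a:P\to Q$, namely $Q=\{u\mid a\le_Pua\}$. If $b\equiv_Pa$, then also $b:P\to Q$.
\item[$(ii)$] Let $a:P\to Q$ and $ba\in S(P)$. Then $b\le_Qc$ iff $ba\le_Pca$, for any $c\in A$. Moreover, $b\in S(Q)$, and the arrows $bQ$ and $baP$ have the same target.
\end{description}
\end{lemma}
\begin{proof}
For $(i)$, the set $Q$ is a filter, because left multiplication preserves $\le_P$. It is proper: for $k\notin P$, we can write $ak=ua$, and $u\notin Q$ as $k\notin R_P(a)$. It is prime by Lemma \ref{Support}$(i)$. By definition, $Qa\subseteq aP$. Conversely, for $p\in P$, we can write $ap=qa$, and then $q\in Q$. Hence, $aP=Qa$ and $R'_Q(a)=\{u\mid ua\in aP\}=Q$. The same computation proves the uniqueness, and $Q$ clearly depends only on the $\equiv_P$-class of $a$.

For $(ii)$, if $bq\le c$ with $q\in Q$, then $ba\le_Pbqa\le ca$. Conversely, if $ba\le_Pca$, then $ba\le_P(b\wedge c)a=b(b\ld c)a$. By cancellation, $a\le_P(b\ld c)a$, i.e., $b\ld c\in Q$. Taking $c=bu$ and cancelling again, we get $R_Q(b)=Q$. Taking $c=ub$, we see that the targets agree.
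\end{proof}

By the lemma and its mirror, an arrow from $P$ to $Q$ equals $P$ iff it equals $Q$. Hence, triviality is a symmetric notion. Note also that for $a:P\to Q$ and $b:Q\to Q_1$, we have
\begin{equation}\label{Composite}
(bQ)(aP)=baP=Q_1ba.
\end{equation}
This set need not be an arrow, as $ba$ may lie outside $S(P)$.

\begin{definition}
A \emph{path} is a non-empty finite chain, with a prime filter $P_\omega$ for each point $\omega$ and a non-trivial arrow from $P_\omega$ to $P_\gamma$ whenever $\gamma$ is the immediate predecessor of $\omega$. Different points may carry the same filter. A \emph{pair} is a tuple $(\gamma,\omega)$ of points with $\gamma\le\omega$. Let $F(\gamma,\omega)$ be the product of the arrows between $\gamma$ and $\omega$, with the lowest arrow on the left and with $F(\omega,\omega)=P_\omega$. The pair is \emph{short} if $F(\gamma,\omega)$ is an arrow from $P_\omega$ to $P_\gamma$, and \emph{long} otherwise.
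\end{definition}

We write $\le_\omega$, $\equiv_\omega$, $R_\omega$, $S_\omega$ and $S'_\omega$ for the notions attached to $P_\omega$. For $\gamma\le\beta\le\omega$, we have
\begin{equation}\label{Cocycle}
F(\gamma,\omega)=F(\gamma,\beta)F(\beta,\omega)\supseteq F(\gamma,\beta)\cup F(\beta,\omega).
\end{equation}
By induction on the number of arrows, using \eqref{Composite}, Lemma \ref{Arrows}$(ii)$ and its mirror,
\begin{equation}\label{Short}
(\gamma,\omega)\text{ is short}\quad\text{iff}\quad F(\gamma,\omega)\subseteq S_\omega\quad\text{iff}\quad F(\gamma,\omega)\subseteq S'_\gamma.
\end{equation}
In particular, a pair lying inside a short pair is short.

\begin{definition}
A \emph{line} is a chain $\Omega$ that is the union of an increasing sequence of paths, agreeing on the values of $F$, such that:
\begin{itemize}
\item for any $\omega\in\Omega$ and $a\in S_\omega$, there is $\gamma\le\omega$ with $F(\gamma,\omega)=aP_\omega$,
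\item for any $\gamma\in\Omega$ and $a\in S'_\gamma$, there is $\omega\ge\gamma$ with $F(\gamma,\omega)=P_\gamma a$.
\end{itemize}
\end{definition}

Any two points of a line are joined by a finite monotone sequence of short steps. A line with its order reversed is a line of the mirror algebra.

\begin{lemma}\label{LineExists}
If $A$ is countable and $P$ is a prime filter, then there are a line $\Omega$ and a point $\omega_0\in\Omega$ with $P_{\omega_0}=P$.
\end{lemma}
\begin{proof}
Start with the one-point path. Each point gives rise to countably many requirements. By symmetry, it is therefore enough to extend a given path so as to meet the first requirement for one $\omega$ and one $a\in S_\omega$.

Let $\beta\le\omega$ be the least point with $F(\beta,\omega)\subseteq aP_\omega$. This pair is short, so it has a generator $c$, and $a\le_\omega c$. Replacing $a$ by $a\wedge c$, we can write $a=bc$. By Lemma \ref{Arrows}, $b\in S_\beta$. If $b\in P_\beta$, then $F(\beta,\omega)=aP_\omega$ and we are done. Otherwise, insert a new point $\gamma$ immediately below $\beta$, with the arrow $bP_\beta$ and with its target as $P_\gamma$. Then $F(\gamma,\omega)=aP_\omega$.

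If $\beta$ had an immediate predecessor $\delta$, we must also provide an arrow from $P_\gamma$ to $P_\delta$. Let $e$ generate $F(\delta,\beta)$. The choice of $\beta$ gives $bc\not\le_\omega ec$, and hence $b\not\le_\beta e$. By comparability, $e\le_\beta b$. Replacing $e$ by $e\wedge b$, we can write $e=fb$. By Lemma \ref{Arrows}, $f:P_\gamma\to P_\delta$, and this arrow is non-trivial because $b\not\le_\beta fb$. By \eqref{Composite}, the old values of $F$ do not change.
\end{proof}

For the rest of this section, we fix a line $\Omega$. The points required in its definition are unique. Indeed, let $\gamma<\beta\le\omega$ with $(\gamma,\omega)$ short, and let $b$ and $a$ generate $F(\gamma,\beta)$ and $F(\beta,\omega)$. As $F(\gamma,\beta)$ contains a non-trivial arrow from $P_\beta$, we have $b\notin P_\beta$. Hence, $ba\notin aP_\omega$ and $F(\gamma,\omega)\ne F(\beta,\omega)$.

For $a\in S_\omega$, we denote by $a\omega$ the point $\gamma\le\omega$ with $F(\gamma,\omega)=aP_\omega$. For $a\in S'_\gamma$, we define $a^{-1}\gamma$ symmetrically. Both $a\omega=\gamma$ and $a^{-1}\gamma=\omega$ say that $(\gamma,\omega)$ is short with generator $a$.

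\begin{lemma}\label{Moves}
For any $\omega\in\Omega$ and $a,b\in A$:
\begin{description}
\item[$(i)$] If $a\in S_\omega$, then $a\le_\omega b$ iff $b\in S_\omega$ and $a\omega\le b\omega$. In particular, $a\omega=\omega$ iff $a\in P_\omega$.
\item[$(ii)$] If $ba\in S_\omega$, then $b(a\omega)$ is defined and equals $(ba)\omega$.
\item[$(iii)$] If $\gamma=b(a\omega)$ is defined, then $(\gamma,\omega)$ is short iff $ba\in S_\omega$ iff $ba\in S'_\gamma$.
\end{description}
\end{lemma}
\begin{proof}
Part $(i)$ follows from \eqref{Cocycle} and the uniqueness above. The other two parts follow from Lemma \ref{Arrows}$(ii)$, \eqref{Composite} and \eqref{Short}.
\end{proof}

\subsection{The Reach of a Point}

Let $D$ be the set of the upper ends of the long pairs and $D'$ be the set of their lower ends. Then $D$ is an upset and $D'$ is a downset of $\Omega$. Let $N_\omega$ and $N'_\omega$ be the filters generated by $S_\omega$ and $S'_\omega$. The next theorem says that the boundary between the short and the long pairs is the graph of an isomorphism.

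\begin{theorem}\label{Reach}
\begin{description}
\item[$(i)$] There is an order isomorphism $r:D\to D'$ such that a pair $(\gamma,\omega)$ is long iff $\omega\in D$ and $\gamma\le r\omega$. For $\omega\in D$, we have $S'_{r\omega}=S_\omega\ne N_\omega$.
\item[$(ii)$] There are filters $M,M'\subseteq N$ such that
\[
\begin{array}{ll}
N_\omega=N\ \text{ for }\omega\in D,\qquad & N_\omega=S_\omega=M\ \text{ for }\omega\notin D,\\[2pt]
N'_\gamma=N\ \text{ for }\gamma\in D',\qquad & N'_\gamma=S'_\gamma=M'\ \text{ for }\gamma\notin D'.
\end{array}
\]
We take $M=N$ if $D\in\{\varnothing,\Omega\}$, and $M'=N$ if $D'\in\{\varnothing,\Omega\}$.
\end{description}
\end{theorem}
\begin{proof}
We divide the proof into six parts.

\medskip\noindent
I. \emph{Let $z\omega=\beta<\omega$ and $u\notin P_\beta$. Put $k=u\vee z$ and $y=k\ld z$. Then $z=ky$, $z\le y$ and $y\not\le_\omega z$.}

The first two claims are clear. As $z$ generates a non-trivial arrow into $P_\beta$, we have $z\notin P_\beta$ and hence $k\notin P_\beta$. If $y\le_\omega z$, then $z=ky\le_\omega kz$, which means $k\in P_\beta$.

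\medskip\noindent
II. \emph{Let $z\omega=\beta$ and $a\beta=\gamma$. If $(\gamma,\omega)$ is long and $z=a\ld az$, then $\gamma$ is the greatest point for which $(\gamma,\omega)$ is long.}

Note that $\gamma<\beta<\omega$. It is enough to show that $(\delta,\omega)$ is short for $\gamma<\delta\le\beta$. Write $\delta=c\beta$. Replacing $c$ by $c\vee a$, we have $a\le c$ and $u=c\ld a\notin P_\beta$. Take $k$ and $y$ as in I. By Lemma \ref{Support}$(ii)$, $ay\in S_\omega$. As $cz=cky\ge cuy=ay$, we get $cz\in S_\omega$. Hence, $(\delta,\omega)$ is short.

\medskip\noindent
III. \emph{Let $z\omega=\beta$ and $a\beta=\gamma$. If $\omega$ is the least point for which $(\gamma,\omega)$ is long, then $\gamma$ is the greatest point for which $(\gamma,\omega)$ is long, and $a\in S_\omega$.}

Put $\bar z=a\ld az\ge z$. Then $\bar z\in S'_\beta$ and $\bar z^{-1}\beta\le\omega$. As $a\bar z=az\notin S'_\gamma$, the pair $(\gamma,\bar z^{-1}\beta)$ is long. By minimality, $\bar z\omega=\beta$. Hence, II applies to $\bar z$. Moreover, $\bar z\in S_\omega-P_\omega$, so Lemma \ref{Support}$(ii)$ with $y=1$ gives $a\in S_\omega$.

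\medskip\noindent
IV. \emph{Let $z\omega=\beta$, $a\in S_\beta$ and $az\notin S_\omega$. Then $az\in N_\omega$, and there is a long pair $(\gamma,\omega)$ in which $\gamma$ is greatest for $\omega$ and $\omega$ is least for $\gamma$.}

Put $\bar a=az/z\ge a$ and $\gamma=\bar a\beta$. As $\bar az=az$, the pair $(\gamma,\omega)$ is long and $\bar a=\bar az/z$. By the mirror of II, $\omega$ is least for $\gamma$. By III, $\gamma$ is greatest for $\omega$ and $\bar a\in S_\omega$. Thus, $az=\bar az\in N_\omega$.

\medskip\noindent
V. We prove $(i)$. Given $\omega\in D$, descend from $\omega$ by short steps to the lower end of a long pair. The first step at which the pair with $\omega$ becomes long provides the situation of IV. Hence, $S_\omega\ne N_\omega$, and there is a greatest point $r\omega$ for which $(r\omega,\omega)$ is long. The map $r$ is order-preserving. It is injective, because $\omega$ is least for $r\omega$, and it is onto $D'$ by the mirror argument.

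Now, let $\gamma=r\omega$ and $a\in S'_\gamma$. We show $a\in S_\omega$. Replacing $a$ by its meet with a generator of a non-trivial arrow into $P_\gamma$, we may assume that $\beta=a^{-1}\gamma>\gamma$. As $(\gamma,\beta)$ is short, $\beta<\omega$. As $\beta>r\omega$, the pair $(\beta,\omega)$ is short. Hence, III gives $a\in S_\omega$. The inclusion $S_\omega\subseteq S'_\gamma$ is the mirror statement.

\medskip\noindent
VI. We prove $(ii)$. If $z\omega=\beta$ and $a\in S_\beta$, then $az\in N_\omega$, either trivially or by IV. Thus, $a\in N_\omega$. It follows that $N_\beta\subseteq N_\omega$ for all $\beta\le\omega$ and, symmetrically, $N'_\omega\subseteq N'_\beta$. For $\beta\le\omega$ in $D$, we obtain
\[
N_\beta\subseteq N_\omega=N'_{r\omega}\subseteq N'_{r\beta}=N_\beta.
\]
If $D\ne\varnothing$, let $N$ be this common filter. It contains every $N_\omega$ and every $N'_\omega$.

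Next, let $\omega\notin D$. We claim that $S_\omega$ is a filter. Suppose that $a,x\in S_\omega$ and $ax\notin S_\omega$. Put $z=a\ld ax$. Then $z\in S_\omega$ and $az=ax$. Also, $z\notin P_\omega$, as otherwise $a\le_\omega ax$. Hence, $\beta=z\omega<\omega$. If $a\in S_\beta$, the pair $(a\beta,\omega)$ is long, which is impossible. Therefore, there is $u\in R_\beta(a)-P_\beta$. Take $k$ and $y$ as in I, and $q\in P_\beta$ with $aq\le ak$. Then $aqy\le aky=ax$, so $qy\le z\le_\omega qz$. As $qy\ge qz\in S_\omega$, cancellation gives $y\le_\omega z$, contradicting I. This proves the claim.

Any $\beta\le\omega$ now has the form $z\omega$, and $a\in S_\beta$ iff $az\in S_\omega$ iff $a\in S_\omega$. Hence, $S_\omega$ is the same filter $M$ for all $\omega\notin D$. The filter $M'$ is obtained symmetrically. Finally, if $D=\varnothing$, then $D'=\varnothing$. In that case $M=M'$, as $a\in S_\omega$ implies $a\in S'_{a\omega}$ and symmetrically, and we take $N=M$.
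\end{proof}

\subsection{The Action on a Line}

We now let an element that would move a point too far move it by $r$ instead. For any $a\in A$, define two partial maps on $\Omega$ by
\[
\hat a\omega=\begin{cases}a\omega&\text{if }a\in S_\omega,\\ r\omega&\text{otherwise,}\end{cases}
\qquad\qquad
\check a\gamma=\begin{cases}a^{-1}\gamma&\text{if }a\in S'_\gamma,\\ r^{-1}\gamma&\text{otherwise.}\end{cases}
\]
The domain of $\hat a$ is $\Omega$ if $a\in M$, and $D$ otherwise. The domain of $\check a$ is $\Omega$ if $a\in M'$, and $D'$ otherwise. Moreover, $r\le\hat a\le1$, the map $\hat a$ fixes $\omega$ iff $a\in P_\omega$, and $\hat a=r$ for $a\notin N$.

\begin{theorem}\label{Action}
For any $a,b\in A$ and $\omega\in\Omega$:
\begin{description}
\item[$(i)$] $\hat a$ and $\check a$ are mutually inverse order isomorphisms between their domains.
\item[$(ii)$] $\widehat{a\wedge b}=\hat a\wedge\hat b$, $\ \widehat{a\vee b}=\hat a\vee\hat b$ and $\widehat{ab}=\hat a\hat b\vee r$.
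\item[$(iii)$] If $b\le a$ and $b\in N_\omega$, then $\widehat{a\ld b}\,\omega=\hat a^{-1}\hat b\omega$, and both sides are defined.
\item[$(iv)$] If $a\notin S_\omega$ and $a\ld b\in N_\omega$, then $a\ld b\in P_\omega$.
\end{description}
\end{theorem}
\begin{proof}
For $(i)$, the maps are mutually inverse because $S_\omega=S'_{r\omega}$ on $D$. Whenever $\hat a\omega$ and $\check a\gamma$ are defined, both $\gamma\le\hat a\omega$ and $\check a\gamma\le\omega$ say that $\gamma\le\omega$ and that either $(\gamma,\omega)$ is long or $a\in F(\gamma,\omega)$. This adjunction shows that the two maps preserve the order.

For $(ii)$, the value $\hat a\omega$ is determined by the short pairs $(\gamma,\omega)$ with $a\in F(\gamma,\omega)$. Each such $F(\gamma,\omega)$ is a prime lattice filter, which proves the first two equations. The third holds at $\omega$ by Lemma \ref{Moves}$(ii)$ if $ab\in S_\omega$. Otherwise, we need $\hat a\hat b\omega\le r\omega$. By Lemma \ref{Moves}$(iii)$, either $b\notin S_\omega$, or $a\notin S_{b\omega}$, or $(a(b\omega),\omega)$ is long. The inequality is immediate in each case.

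For $(iii)$, put $z=a\ld b$. As $b\in N_\omega$, the point $\hat b\omega$ is defined, and so are $\hat a\omega$ and $\hat z\omega$. The range of $\hat b$ is contained in the range of $\hat a$. Hence, $\beta=\hat a^{-1}\hat b\omega$ is defined, and $\beta\le\omega$. By $(ii)$, $\hat a\hat z\omega\le\hat b\omega=\hat a\beta$. As the domain of $\hat a$ is an upset containing $\beta$, this gives $\hat z\omega\le\beta$. The converse is clear if $(\beta,\omega)$ is long. Otherwise, write $\beta=y\omega$. By $(ii)$, $\widehat{ay}\,\omega=\hat b\omega$. If $ay\in S_\omega$, it follows that $b\in S_\omega$ and $ay\le_\omega b$. If $ay\notin S_\omega$, Lemma \ref{Support}$(iii)$ gives $b\in N_\omega\subseteq R_\omega(ay)$, so again $ay\le_\omega b$. By the adjunction, $y\le_\omega z$, i.e., $\beta\le\hat z\omega$.

For $(iv)$, Lemma \ref{Support}$(iii)$ gives $a\le_\omega a(a\ld b)\le b$.
\end{proof}

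\section{The Local Representation}\label{Local}

In this section, we identify the algebra in which the maps $\hat a$ live. We cannot expect a homomorphism from all of $\mathcal{A}$. Already in a Heyting algebra, membership of an implication in a prime filter depends on the larger filters. The following theorem shows that this is the only obstruction, and that it is controlled by a single strictly larger filter.

\begin{theorem}\label{Representation}(Local representation)
Let $\mathcal{A}$ be a countable integral GBL-algebra and $P$ be a value of $t\in A$. Then there are a filter $N\supseteq P\cup\{t\}$, a basic algebra $\mathcal{K}$, a point $\omega_0$ of its chain that is not fixed by $0$, and a map $h:A\to K$ such that:
\begin{description}
\item[$(i)$] $h(1)=1$, and $h(a)=0$ if $a\notin N$ or $a$ is the least element of $A$,
\item[$(ii)$] $h(a\circ b)=h(a)\circ h(b)$ whenever $a\circ b\in N$, for each of the five binary operations $\circ$,
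\item[$(iii)$] $a\in P$ iff $h(a)$ fixes $\omega_0$.
\end{description}
\end{theorem}
\begin{proof}
By Lemma \ref{Values}, $P$ is prime. We distinguish three cases.

\medskip\noindent
I. \emph{The Boolean case: $S(P)=S'(P)=P$.} Let $N$ be the filter generated by $P\cup\{t\}$, let $\mathcal{K}$ be the two-element interval algebra on $\mathbb{Z}$, and let $h$ be the characteristic function of $P$. Only the implications need to be checked. If $a\in P$, then $a\ld b\in P$ iff $b\in P$, as required. If $a\notin P$, the filter $R_P(a)$ strictly contains $P$ and hence contains $N$. Thus, $a\ld b\in N$ implies $a\le_Pa(a\ld b)\le b$, i.e., $h(a\ld b)=1$. The case of $/$ is symmetric.

\medskip
From now on, assume that $S(P)\ne P$ or $S'(P)\ne P$. Take $\Omega$ and $\omega_0$ from Lemma \ref{LineExists}, and $r$, $M$, $M'$ and $N$ from Theorem \ref{Reach}. As $N\supseteq S(P)\cup S'(P)$ strictly contains $P$, we have $t\in N$. A least element of $A$ belongs to no support, so it acts as $r$. Put $I=\Omega-D$ and $J=\Omega-D'$.

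\medskip\noindent
II. \emph{The interval case: $M=M'=N$.} Here, $\hat a\in\Aut(\Omega)$ for every $a\in N$. Extend $\Omega$ to the chain
\[
\Omega^+:\qquad\cdots<I_2<I_1<\Omega<J_1<J_2<\cdots,
\]
where each $I_n$ is a copy of $I$ and each $J_n$ is a copy of $J$. Extend $r$ by the identifications $I\to I_1\to I_2\to\cdots$ and $\cdots\to J_2\to J_1\to J$. The result is an automorphism $r^+\le1$ of $\Omega^+$ without fixed points. Let $\mathcal{K}$ be its interval algebra. For $a\in N$, let $h(a)$ be $\hat a$ extended by the identity. For $a\notin N$, let $h(a)=r^+$.

Observe that $h(a)$ depends only on $\hat a$. Indeed, if $a\in N$ and $\hat a=r$, then $r\in\Aut(\Omega)$, so $\Omega^+=\Omega$ and $h(a)=0$. Now, $(i)$ and $(iii)$ are clear. Condition $(ii)$ for $a,b\in N$ follows from parts $(ii)$ and $(iii)$ of Theorem \ref{Action} and the mirror of the latter. If $a\wedge b$ or $ab$ is in $N$, or if $a$ and $a\ld b$ are both in $N$, then $a,b\in N$. Up to symmetry, this leaves $a\vee b$ and $a\ld b$ with $a\notin N$. In the first case, $\widehat{a\vee b}=\hat b$, so $h(a\vee b)=h(b)$. In the second, Theorem \ref{Action}$(iv)$ gives $h(a\ld b)=1=0\ld h(b)$.

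\medskip\noindent
III. \emph{The kite case: $M\ne N$ or $M'\ne N$.} Passing to the mirror image if necessary, assume $M\ne N$. Then $I$, $D$ and $D'$ are non-empty. Call the elements of $N-M$ \emph{lower}. They are closed under meets. We recover the structure of a kite in four steps.

\emph{Step 1: If $b$ is lower and $c\in N$, then $b\ld c$ and $c/b$ are in $M$.} We may assume $c\le b$. As $I$ and $D'$ are non-empty downsets, there is $\gamma\in I\cap D'$. This point is in the range of every $\hat a$. By Theorem \ref{Action}$(iii)$, the map $\widehat{b\ld c}$ sends $D$ into the domain of $\hat b$, which is $D$. Hence, the preimage of $\gamma$ under this map lies in $I$, and so $b\ld c\in M$. Next, let $\delta=\hat c\hat b^{-1}\gamma\le\gamma$. Then $\delta\in D'$. By the mirror of Theorem \ref{Action}$(iii)$, the preimage of $\delta$ under $\widehat{c/b}$ is $\hat b\hat c^{-1}\delta=\gamma\in I$. Thus, $c/b\in M$.

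\emph{Step 2: $P_\omega\subseteq M\subseteq S_\omega$ for every $\omega$.} Both inclusions hold on $I$. For the first, it is enough to propagate it upwards along a short pair. Let $x\omega=\beta$ and $P_\beta\subseteq M$, and suppose that some $p\in P_\omega$ is lower. By Step 1, $w=x/p\in M$. As $x\le w$ and $wp\le x$, we have $w\equiv_\omega x$. Hence,
\[
p\in P_\omega\subseteq F(\beta,\omega)=P_\beta w\subseteq M,
\]
a contradiction. For the second inclusion, let $\omega\in D$ and $a\in M-S_\omega$. Lemma \ref{Support}$(iii)$ would give $N\subseteq R_\omega(a)\subseteq aP_\omega\subseteq M$, which is impossible.

\emph{Step 3: The blocks.} Say that $\beta\le\omega$ lie in the same \emph{block} if $F(\beta,\omega)\subseteq M$. By \eqref{Cocycle} and Step 2, the blocks form a partition of $\Omega$ into convex sets, every pair within a block is short, and $\hat a$ preserves the blocks for $a\in M$. If $b$ is lower and $\omega\in D$, then $\hat b\omega$ is not in the block of $\omega$, because either $b\in F(\hat b\omega,\omega)$ or this pair is long. For lower elements $c\le b$, we have $c=(c/b)b$ and hence
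\[
\widehat{c/b}\;\hat b\omega\le\hat c\omega\le\hat b\omega.
\]
By Step 1, $\hat c\omega$ and $\hat b\omega$ lie in the same block. Therefore, the block of $\hat b\omega$ does not depend on the lower element $b$. As $S_\omega\ne N$, every point of the interval $[r\omega,\omega]$ has the form $\hat a\omega$ with $a\in N$. It follows that $r\omega$, and $\hat b\omega$ for every lower $b$, lie in the block immediately below the block of $\omega$.

Consequently, $I$ is the least block and a short pair meets at most two consecutive blocks. Hence, the blocks can be enumerated increasingly as $(B_i)_{i\in E}$, where $E$ is an initial segment of $\mathbb{N}$ with at least two elements.

\emph{Step 4: $J$ is the greatest block if there is one, and is empty otherwise.} By Step 3, $D'=r[D]$ misses a greatest block. Conversely, suppose that $\gamma\in J$ and that $\omega$ lies in a higher block. The pair $(\gamma,\omega)$ is short, and its generator $b$ is lower. As $S'_\gamma=M'$ is a filter, $b^2\in S'_\gamma$. For $\beta=(b^2)^{-1}\gamma$, the pair $(\gamma,\beta)$ is short and $\gamma=b(b\beta)$. Thus, this pair meets three blocks, contradicting Step 3.

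It follows that $r$ maps $B_i$ isomorphically onto $B_{i-1}$, for every $i\in E-\{0\}$. We use $r$ to identify $\Omega$ with $E\times B_0$ and let $\mathcal{K}$ be the kite on this chain. The range of any $\hat a$ is $\Omega$ or $D'$. By Steps 3 and 4, it is $\Omega$ for $a\in M$ and $D'$ for a lower $a$. In particular, $M'=M$ if $J\ne\varnothing$. Thus, $h(a)=\hat a$ is an upper element of $\mathcal{K}$ for $a\in M$ and a lower element for $a\notin M$. Conditions $(i)$ and $(iii)$ are clear, and $h$ preserves the meet, the join and the product by Theorem \ref{Action}$(ii)$.

Finally, let $a\ld b\in N$. We may assume $b\le a$. If $a\notin N$, then Theorem \ref{Action}$(iv)$ gives $a\ld b\in P_\omega$ for all $\omega\in D$. By Step 2, $a\ld b\in M$, so the same argument applies on $I$ and $h(a\ld b)=1$, as required. If $a\in N$, then $b\in N$, and Theorem \ref{Action}$(iii)$ gives $h(a\ld b)=h(a)^{-1}h(b)$ on $D$. It remains to consider the points of $I$. If $b\in M$, the same formula holds there. If $a\in M$ and $b$ is lower, then $a\ld b$ is lower and both sides of $(ii)$ are undefined on $I$. If $a$ is lower, then $a\ld b\in M$ by Step 1, and $h(a\ld b)$ is the identity on $I$ by Theorem \ref{Action}$(iv)$. In all cases, $h(a\ld b)=h(a)\ld h(b)$. The mirror argument, with $D'$ and $J$ in place of $D$ and $I$, handles $/$.
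\end{proof}

\section{Decidability and Complexity}\label{Complexity}

In this section, we turn the local representation into an algorithm. Since $N$ contains $t$ while $P$ does not, passing from $P$ to $N$ can be arranged to make one more subterm true. This bounds the depth of the recursion.

\subsection{Types}

Fix a finite set $\Sigma$ of terms that is closed under subterms. Everything in this subsection applies both to integral GBL-algebras and, allowing the constant $0$ in $\Sigma$, to bounded ones.

\begin{definition}
A set $T\subseteq\Sigma$ is a \emph{type} if there are an algebra $\mathcal{A}$, a valuation $v$ in $\mathcal{A}$ and a filter $F$ such that $T=\{s\in\Sigma\mid v(s)\in F\}$. We then say that $F$ \emph{realizes} $T$.

For $U\subseteq\Sigma$ and $s\in\Sigma$, let $s^U$ be the result of replacing by $0$ all the outermost subterms of $s$ that are not in $U$. We write $T\prec U$ if $T\subsetneq U$ and there are a basic algebra, a valuation $w$ in it and a point $\omega$ not fixed by $0$ such that
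\[
T=\{s\in\Sigma\mid w(s^U)\text{ fixes }\omega\}.
\]
\end{definition}

\begin{lemma}\label{Transfer}
\begin{description}
\item[$(i)$] If a filter $N$ of $\mathcal{B}$ realizes $U$ and $T\prec U$, then $T$ is realized by a prime filter of a gluing $\mathcal{B}\ltimes_N\mathcal{K}$.
\item[$(ii)$] Let $P$ and $N$ be as in Theorem \ref{Representation}. If they realize $T$ and $U$ under the same valuation and $T\ne U$, then $T\prec U$.
\end{description}
\end{lemma}
\begin{proof}
For $(i)$, let $v$ be the valuation in $\mathcal{B}$, and let $\mathcal{K}$, $w$ and $\omega$ witness $T\prec U$. Assign $(v(x),w(x^U))$ to each variable $x\in\Sigma$. By induction, the value of any $s\in\Sigma$ in the gluing is $(v(s),w(s^U))$. Hence, the prime filter $\{(b,k)\mid k\text{ fixes }\omega\}$ realizes $T$. For $(ii)$, let $v$ be the valuation and put $w(x)=h(v(x))$. By induction, $w(s^U)=h(v(s))$ for all $s\in\Sigma$, and this element fixes $\omega_0$ iff $s\in T$.
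\end{proof}

\begin{theorem}\label{Recursion}
A set $T\subseteq\Sigma$ is a type iff for every $t\in\Sigma-T$, there are a set $T_t$ and a type $U_t$ such that $T\subseteq T_t\prec U_t$ and $t\notin T_t$.
\end{theorem}
\begin{proof}
Let $F$ realize $T$ under $v$. Restricting to the subalgebra generated by $v[\Sigma]$, we may assume that the algebra is countable. For $t\in\Sigma-T$, extend $F$ to a value $P$ of $v(t)$ and take $N$ from Theorem \ref{Representation}. The types $T_t$ and $U_t$ realized by $P$ and $N$ differ at $t$, so Lemma \ref{Transfer}$(ii)$ applies.

Conversely, each $T_t$ is a type by Lemma \ref{Transfer}$(i)$, and $T$ is their intersection. It is realized by the product of the corresponding filters in the product algebra. For $T=\Sigma$, this is the trivial algebra.
\end{proof}

An equation $s_1=s_2$ holds in an integral GBL-algebra iff $t=1$ does, where $t=(s_1\ld s_2)\wedge(s_2\ld s_1)$. If $t\in\Sigma$, then $t=1$ is valid iff $t$ belongs to every type.

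\begin{corollary}\label{Generation}
The varieties of integral and of bounded GBL-algebras are generated by the algebras obtained from the trivial algebra by finitely many binary products and gluings with basic algebras.
\end{corollary}
\begin{proof}
By induction on $|\Sigma-T|$, the proof of Theorem \ref{Recursion} realizes every type $T$ in such an algebra.
\end{proof}

It remains to decide the relation $\prec$. For that, we use the diagram method of Holland and McCleary \cite{HM}.

\begin{lemma}\label{Diagrams}
Given terms $s_1,\dots,s_m$ and a set $X\subseteq\{1,\dots,m\}$, consider the question of whether there are an algebra, a valuation and a point $\omega$ such that $s_j$ fixes $\omega$ exactly for $j\in X$. This problem is in $\NP$ both for $\ell$-group terms in the algebras $\Aut(\Omega)$ and for terms with $0$ in the basic algebras. In particular, the relation $\prec$ is in $\NP$.
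\end{lemma}
\begin{proof}
Let $n$ be the total length of the terms. For $\ell$-group terms, first push the inverses to the variables. We compute $s_j\omega$ using $(st)\omega=s(t\omega)$ and the pointwise lattice operations. Each occurrence of a variable is applied once, so at most $n+1$ points are visited altogether. We guess a chain of at most this size and a partial order isomorphism of it for each variable, and check the computations. Any successful guess is realized in $\Aut(\mathbb{Q})$, since finite partial order isomorphisms of $\mathbb{Q}$ extend to automorphisms.

For interval algebras, take a new variable $u$. Replace $0$ by $u\wedge1$, each variable $x$ by $(x\vee u)\wedge1$, and each operation by its definition. This gives an equivalent instance for $\ell$-groups, of linear size.

For kites, shift $E$ so that $\omega$ is in the block with index $0$. An upper element is a family $(f_i)_{i\in E}$ in $\Aut(B)$ with $f_i\le1$, acting by $(i,x)\mapsto(i,f_ix)$. A lower element is a family with $f_i\ge1$, indexed by those $i$ with $i,i-1\in E$ and acting by $(i,x)\mapsto(i-1,f_ix)$. Guess which variables are upper. This determines the kind of every subterm. The $i$-th coordinates of the results of the operations are as follows:
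\[
\begin{array}{cc|ccc}
f&g&f\odot g&f\ld g&g/f\\\hline
\text{upper}&\text{upper}&f_ig_i&f_i^{-1}g_i\wedge1&g_if_i^{-1}\wedge1\\
\text{upper}&\text{lower}&f_{i-1}g_i\vee1&f_{i-1}^{-1}g_i&g_if_i^{-1}\\
\text{lower}&\text{upper}&f_ig_i\vee1&1&1\\
\text{lower}&\text{lower}&1&f_i^{-1}g_i\wedge1&g_{i+1}f_{i+1}^{-1}\wedge1
\end{array}
\]
An entry of the last row is read as $1$ if the coordinates in it do not exist. The lattice operations are coordinatewise on elements of the same kind, and select one argument otherwise. In all cases, each argument is used at most once and the index changes by at most $1$. Hence, we may replace $E$ by $E\cap[-n-1,n+1]$, and we guess this interval. Write the coordinates of a variable $x$ as $x_i\wedge1$ or $x_i\vee1$, according to its kind. The coordinate with index $0$ of each upper $s_j$ is then an $\ell$-group term of linear size, while a lower $s_j$ fixes no point. This reduces the problem to the case of $\ell$-groups again.
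\end{proof}

\subsection{The Complexity of the Equational Theories}

For the lower bound, we need to express a hypothesis inside an equation. The following consequence of the local representation makes this possible.

\begin{lemma}\label{Archimedean}
In any integral GBL-algebra, if $a^n\le b\le a$ for some $n\ge1$, then $(b/a)\ld b=a$.
\end{lemma}
\begin{proof}
First, consider a basic algebra. If it is a kite, the hypothesis forces $a$ and $b$ to be of the same kind. In all cases, $b/a$ is therefore an automorphism whose composite with $a$ is $b$, and $(b/a)\ld b=(b/a)^{-1}b=a$.

In general, we may assume that the algebra is countable. Put $c=(b/a)\ld b\ge a$ and suppose $t=c\ld a\ne1$. Apply Theorem \ref{Representation} to a value of $t$. Then $h(c)\ld h(a)=h(t)\ne1$, so $h(c)\ne0$ and $c\in N$. Hence, $a=ct\in N$ and $b\in N$. As $h$ is a homomorphism on $N$, the basic case gives $h(c)=h(a)$, a contradiction.
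\end{proof}

\begin{theorem}\label{Hardness}
Let $\mathcal{C}$ be a class of GBL-algebras containing all finite Heyting algebras. Then the equational theory of $\mathcal{C}$ is $\PSPACE$-hard, already for equations without $0$.
\end{theorem}
\begin{proof}
By Statman \cite{Statman}, provability in the implicational fragment of intuitionistic logic is $\PSPACE$-hard. Given an implicational formula $\varphi$, read its implications as $\ld$. Let $d$ be the meet of the terms $s\ld ss$ over all subformulas $s$ of $\varphi$. For a new variable $z$, put $a=d\wedge z$ and $b=a\wedge\varphi$. We claim that $\varphi$ is provable iff $\mathcal{C}$ satisfies
\begin{equation}\label{Test}
(b/a)\ld b=a.
\end{equation}

Suppose that $\varphi$ is provable. Equation \eqref{Test} holds in every $\ell$-group. By Theorem \ref{Decomposition}, it is thus enough to consider a valuation in an integral GBL-algebra, and we identify terms with their values. The filters containing $d$, ordered by inclusion, form a Kripke model in which $F$ forces a variable iff it contains it. By induction, the same holds for all subformulas of $\varphi$. The only non-trivial step is to find, for $s\ld s_1\notin F$, a filter above $F$ that contains $s$ and omits $s_1$. The filter $R_F(s)$ works, because $s\ld ss\in F$ and $R_F(s)\subseteq sF$. By soundness, $\varphi$ belongs to the filter generated by $d$. Hence, $a^n\le b\le a$ for some $n$, and Lemma \ref{Archimedean} gives \eqref{Test}.

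If $\varphi$ is not provable, it is refuted by a valuation in a finite Heyting algebra $H$. Add a new top above the old top $e$. Keep the values of the variables and give $z$ the value $e$. Identifying $e$ with the new top is a homomorphism onto $H$, so the value of $\varphi$ is still strictly below $e$. Now, $d=1$, $a=e$ and $b<e$. Hence, $b/a=b$ and $(b/a)\ld b=1\ne a$.
\end{proof}

\begin{theorem}\label{Main}(Decidability)
The equational theories of GBL-algebras, integral GBL-algebras and bounded GBL-algebras are decidable and $\PSPACE$-complete.
\end{theorem}
\begin{proof}
Hardness is Theorem \ref{Hardness}. In the integral and the bounded case, let $\Sigma$ be the set of subterms of $t$. To decide $t=1$, we test whether any subset of $\Sigma-\{t\}$ is a type, using Theorem \ref{Recursion} recursively. Each call runs through all the candidates for $T_t$ and $U_t$ and tests $\prec$ by Lemma \ref{Diagrams}, in polynomial space. Each recursive call is made on a strictly larger subset of $\Sigma$, so the depth is at most $|\Sigma|+1$. Hence, the whole procedure uses polynomial space.

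By Theorem \ref{Decomposition}, an equation holds in all GBL-algebras iff it holds in all integral ones and in all $\ell$-groups. The latter condition is in $\coNP$, by Theorem \ref{HollandThm} and Lemma \ref{Diagrams}.
\end{proof}

\begin{corollary}
The equational theory of commutative bounded GBL-algebras is $\PSPACE$-complete.
\end{corollary}
\begin{proof}
It is in $\PSPACE$ by \cite{BM} and it is $\PSPACE$-hard by Theorem \ref{Hardness}.
\end{proof}

In the presence of prelinearity, the recursion does not branch and the complexity drops.

\begin{theorem}\label{PseudoBL}
The equational theory of pseudo BL-algebras is decidable and $\coNP$-complete.
\end{theorem}
\begin{proof}
The lattice equations valid in pseudo BL-algebras are those of distributive lattices, and these form a $\coNP$-hard set \cite{HRB}. For the upper bound, call $T\subseteq\Sigma$ a \emph{prime type} if it is realized in a pseudo BL-algebra by a filter that is prime or improper. By Lemma \ref{Values}, for $t\in\Sigma$, the equation $t=1$ fails in some pseudo BL-algebra iff some prime type omits $t$. We claim that $T$ is a prime type iff there is a sequence
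\[
T=T_0\prec T_1\prec\cdots\prec T_k=\Sigma.
\]
Such a sequence has $k\le|\Sigma|$, so the claim and Lemma \ref{Diagrams} complete the proof.

If the sequence exists, then $T$ is a prime type by Lemmas \ref{Gluing} and \ref{Transfer}$(i)$. Conversely, let $T\ne\Sigma$ be realized by a prime filter $F$ under a valuation $v$, in an algebra that we may assume to be countable. The element $c=\bigvee\{v(s)\mid s\in\Sigma-T\}$ is not in $F$. Extend $F$ to a value $P$ of $c$. Then $P$ also realizes $T$. Take $N$ from Theorem \ref{Representation} and let $U$ be the type that it realizes.

The filter $N$ is prime or improper. Indeed, let $a\vee b\in N$. By prelinearity, we may assume $a\ld b\in P$, and then $b\ge(a\vee b)(a\ld b)\in N$. As $c\in N$, it follows that $U\ne T$. Thus, $U$ is a prime type and $T\prec U$, by Lemma \ref{Transfer}$(ii)$. The claim follows by induction on $|\Sigma-T|$.
\end{proof}

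\end{document}
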